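\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{qthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title{Thin position for a sum of small knots, by counting pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rieck and Sedgwick that every thin
position of a connected sum of $mp$--small knots is a stack of the summands.
The width of a presentation is the number of pairs consisting of a critical
point and a point of the knot at the same height. Counting the pairs lost
when the knot is cut at a thin level shows that this level meets the knot
only twice.
\end{abstract}

\section{Introduction}

Thin position, due to Gabai \cite{gabai}, places a knot in $S^3$ so as to
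minimize its width with respect to a height function. A connected sum can
always be presented as a \emph{stack}, with the summands one above another
and each joined to the next by two monotone strands. Stacking thin positions
need not give a thin position, as Blair and Tomova showed \cite{bt}. Rieck
and Sedgwick \cite{rs} proved that for $mp$--small summands, and in
particular for small ones, it does, and that every thin position is a stack:

\begin{qthm}[\ref{thm:main}]
Let $K$ be a thin position of $K_1\#\cdots\#K_n$, where the $K_i$ are
non-trivial $mp$--small knots. Then $K$ has exactly $n-1$ thin levels, and
each meets the exterior of $K$ in a decomposing annulus. The summands can be
numbered so that the $j$th thin level from the top separates
$K_1\#\cdots\#K_j$ from $K_{j+1}\#\cdots\#K_n$.
\end{qthm}

The difficulty is to show that a thin level meets $K$ only twice. Rieck and
Sedgwick follow Thompson \cite{thompson} in compressing a thin level. After
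ruling out boundary compressions they obtain a level arc on a decomposing
annulus, cut the knot along it, and stack the two pieces. To estimate the
change in width they match maxima with minima and count ``split pairs'' in
four cases. Thompson's theorem supplies the case $n=1$.

Wu \cite{wu} found a shorter proof, written for two summands, by showing
that a thinnest thin level is essential. Given a compressing disk, he moves
the two tangles it separates apart without changing their heights, and shows
that one ends below the highest minimum of the other. He then pushes the
first down to an auxiliary level, chosen by a second minimization, and
compares widths level by level.

We keep the cut-and-stack move of \cite{rs} and make two changes. First, we
read the width on the critical levels instead of between them, so that it
becomes a number of pairs of points. The pairs lost in the cut can then be
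seen in the original presentation, and the whole estimate comes from one
observation: \emph{of two arcs standing on a level, the one with the higher
top passes the top of the other twice}. This replaces both the split pair
analysis and Wu's theorem. It works at every thin level, and no critical
points have to be followed through an isotopy. Second, we allow the cut to
split off an unknot. There is then no need to discuss boundary compressions
of a thin level, and Thompson's theorem comes out as the case $n=1$.

Sections \ref{sec:planar} and \ref{sec:bridge} contain two short lemmas
from \cite{rs}, which both earlier proofs use, with their proofs. The new
argument is in Section \ref{sec:main}. Apart from basic facts about
incompressible surfaces, we quote only two classical theorems of Schubert,
both also used in \cite{rs}.

\section{Preliminaries}
\label{sec:prelims}

Knots are oriented, and $E(K)$ is the exterior of $K$. A properly embedded
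surface in $E(K)$ is \emph{meridional} if its boundary is a non-empty union
of meridians, and \emph{essential} if it is incompressible and not boundary
parallel.

\begin{dfn}
A knot is \emph{$mp$--small} if its exterior contains no essential
meridional planar surface.
\end{dfn}

Thus a connected incompressible meridional planar surface in the exterior of
an $mp$--small knot is boundary parallel, and hence an annulus. Small knots
are $mp$--small by \cite{cgls}.

A sphere meeting $K$ transversely in two points expresses $K$ as a connected
sum. It meets $E(K)$ in an annulus, which is essential exactly when both
summands are non-trivial, and is then called a \emph{decomposing annulus}.
In particular, non-trivial $mp$--small knots are prime.

Fix the standard height function $h$ on $S^3$. A \emph{presentation} is an
embedded knot $K$, missing the poles, on which $h$ is Morse with distinct
critical values $t_1<\dots<t_N$. Let $n_i$ be the number of points of $K$ on
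a level sphere between $t_i$ and $t_{i+1}$, and put $n_0=n_N=0$. The
\emph{width} of the presentation is $W(K)=\sum n_i$. Its minimum over the
knot type is $w(K)$, and $K$ is a \emph{thin position} if $W(K)=w(K)$. A
regular level sphere is a \emph{thin level} if the nearest critical point of
$K$ above it is a minimum and the nearest below it is a maximum. We do not
distinguish thin levels with no critical value between them. The
\emph{bridge number} $b(K)$ is the least number of maxima in a presentation
without thin levels. It is at least $2$ for a non-trivial knot.

The two theorems of Schubert are these. Every non-trivial knot is a connected
sum of prime knots, which are unique up to order \cite{schubert49}. For all
knots $J$ and $J'$ we have $b(J\#J')=b(J)+b(J')-1$
\cite{schubert54,schultens}.

\begin{dfn}
A \emph{level pair} of a presentation $K$ is an ordered pair $(x,y)$ of
points of $K$ such that $x$ is a critical point and $h(y)=h(x)$. We allow
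$y=x$.
\end{dfn}

The level $t_i$ contains $(n_{i-1}+n_i)/2$ points of $K$. Summing over $i$
gives
\begin{equation}\label{eq:pairs}
W(K)=\text{the number of level pairs of }K.
\end{equation}

To stack two presentations, put $J$ above $J'$ and replace the lowest
minimum of $J$ and the highest maximum of $J'$ by two monotone strands, with
a half twist if the orientations require it. This presents $J\#J'$. Each of
the two deleted critical points was alone on its level, so the stack has
width $W(J)+W(J')-2$. Hence
\begin{equation}\label{eq:stack}
w(J\#J')\le w(J)+w(J')-2.
\end{equation}

\section{Incompressible planar surfaces in a sum of $mp$--small knots}
\label{sec:planar}

\begin{lem}[{cf.\ \cite[Lemma 3.1]{rs}}]
\label{lem:planar}
If $K$ is a connected sum of $mp$--small knots $K_1,\dots,K_n$, then every
connected incompressible meridional planar surface $F\subset E(K)$ is an
annulus.
\end{lem}

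\begin{proof}
There are $n-1$ disjoint incompressible meridional annuli that cut $E(K)$
into the exteriors $E(K_i)$. Move $\partial F$ off them. Since $E(K)$ is
irreducible, innermost disk isotopies make $F$ meet them only in core
circles. These circles are meridians, so they are essential in $F$. Each
piece into which they cut $F$ is therefore $\pi_1$--injective in $F$, hence
in $E(K)$, and hence in the $E(K_i)$ containing it. It is also planar and
meridional, so it is an annulus. Thus $\chi(F)=0$.
\end{proof}

\section{A composite knot has a thin level}
\label{sec:bridge}

\begin{lem}[{cf.\ \cite[Theorem 4.1]{rs}}]
\label{lem:bridge}
If $J$ and $J'$ are non-trivial, every thin position of $J\#J'$ has a thin
level.
\end{lem}

\begin{proof}
By \eqref{eq:pairs}, a presentation with $m$ maxima and no thin level has
width $2\bigl(1+3+\dots+(2m-1)\bigr)=2m^2$. Put $b=b(J)$ and $b'=b(J')$.
Then \eqref{eq:stack} gives $w(J\#J')\le 2b^2+2b'^2-2$. By Schubert's
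formula, a presentation of $J\#J'$ without thin levels has width at least
\[
2(b+b'-1)^2=(2b^2+2b'^2-2)+4(b-1)(b'-1),
\]
which is larger.
\end{proof}

\section{Thin levels of a sum of small knots}
\label{sec:main}

\begin{thm}
\label{thm:main}
Let $K$ be a thin position of $K_1\#\cdots\#K_n$, where the $K_i$ are
non-trivial $mp$--small knots. Then $K$ has exactly $n-1$ thin levels, and
each meets the exterior of $K$ in a decomposing annulus. The summands can be
numbered so that the $j$th thin level from the top separates
$K_1\#\cdots\#K_j$ from $K_{j+1}\#\cdots\#K_n$.
\end{thm}

We first describe the cut. Let $T$ be a regular level of a presentation $K$.
An arc $\delta\subset T$ is a \emph{splitting arc} if there is an embedded
sphere $S$ that coincides with $T$ near $\delta$ and satisfies
$S\cap K=\partial\delta$. Away from $\delta$ the sphere may cross $T$, and it
need not be essential.

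The two points of $\partial\delta$ cut $K$ into two arcs, one on each side of
$S$. The points just above $\delta$ all lie on the same side of $S$. So one
arc, $\alpha$, leaves $T$ upward at both ends, and the other, $\beta$, leaves
downward at both ends. Let $K_+$ be the presentation obtained from
$\alpha\cup\delta$ by bending $\delta$ slightly down to form a single
minimum. Let $K_-$ be obtained from $\beta\cup\delta$ by bending $\delta$
slightly up to form a single maximum. The sphere $S$ shows that $K$ has the
knot type $K_+\#K_-$.

The theorem rests on two lemmas.

\begin{lem}
\label{lem:arc}
If $K$ presents a connected sum of $mp$--small knots, then every regular
level $T$ that meets $K$ contains a splitting arc.
\end{lem}

\begin{lem}
\label{lem:count}
Let $K$ be any presentation, and let $K_\pm$ be obtained from a splitting
arc in a thin level $T$. Then
\[
W(K_+)+W(K_-)-2\le W(K),
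\]
and the inequality is strict unless $|K\cap T|=2$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:arc}]
(Compare \cite{thompson} and \cite[Lemma 5.2]{rs}.) Consider the embedded
spheres $S$ that meet $K$ and are contained in $T$ apart from finitely many
disjoint disks in $S\setminus K$, which we call scars. The level $T$ is one
of them. Choose $S$ with $|S\cap K|$ least.

Suppose $S\cap E(K)$ has a compressing disk $D$. Isotope $D$ so that
$\partial D$ misses the scars. Both disks of $S$ bounded by $\partial D$ meet
$K$, so replacing one of them by $D$, as a new scar, contradicts the choice
of $S$. Thus $S\cap E(K)$ is incompressible, and $|S\cap K|=2$ by Lemma
\ref{lem:planar}. Join these two points by an arc in $S$ missing the scars.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Let the interiors of $\alpha$ and $\beta$ cross $T$ in $u$ and $v$ points
respectively, so that $|K\cap T|=u+v+2$. Call a level pair of $K$
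\emph{mixed} if it has one entry in $\alpha$ and the other in $\beta$, and
let $c$ be the number of mixed pairs. The level pairs of $K_+$ are those of
$K$ with both entries in $\alpha$, together with $u+1$ pairs at the new
minimum. Those of $K_-$ are the pairs with both entries in $\beta$, together
with $v+1$ pairs at the new maximum. By \eqref{eq:pairs},
\[
W(K_+)+W(K_-)-2=W(K)-c+u+v.
\]
It is enough to show that at least $v$ mixed pairs lie above $T$, and more
than $v$ if $v>0$. Turning the picture over then gives the same statement
below $T$, with $u$ in place of $v$.

The part of $K$ above $T$ consists of arcs with both ends on $T$. Exactly
$v/2$ of them lie in $\beta$, and at least one, say $\sigma$, lies in
$\alpha$. For each of these arcs $\tau\subset\beta$, compare the highest
points of $\sigma$ and $\tau$. The lower of the two is a maximum of $K$, and
the other arc passes its height at least twice. This gives two mixed pairs
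for each $\tau$. They have an entry in $\tau$, so different arcs give
different pairs, and we have $v$ in all.

Since $T$ is thin, the first critical point above it is a minimum. Its level
meets every arc above $T$, so if $v>0$ it meets both $\alpha$ and $\beta$ and
gives a mixed pair. This pair is a further one, because the others all begin
with a maximum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on $n$. If $K$ has no thin level, then $n=1$ by Lemma
\ref{lem:bridge}, and the statement holds. Otherwise let $T$ be any thin
level, and form $K_\pm$ from the splitting arc given by Lemma \ref{lem:arc}.
By \eqref{eq:stack} and Lemma \ref{lem:count},
\begin{equation}\label{eq:chain}
w(K)\le w(K_+)+w(K_-)-2\le W(K_+)+W(K_-)-2\le W(K)=w(K).
\end{equation}
Equality holds throughout. Hence $K_+$ and $K_-$ are thin positions and
$|K\cap T|=2$.

So $K_+$ is the part of $K$ above $T$ closed off by a minimum, and $K_-$ is
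the part below $T$ closed off by a maximum. As $T$ is thin, $K_+$ has at
least two minima and $K_-$ has at least two maxima. A thin position of the
unknot has only one of each, so both knots are non-trivial, and $T\cap E(K)$
is a decomposing annulus. By uniqueness of prime factors, $K_+$ and $K_-$ are
the sums of two complementary non-empty subcollections of $K_1,\dots,K_n$. In
particular $n\ge2$, and the inductive hypothesis applies to both.

From the top down, the thin levels of $K$ are those of $K_+$, then $T$, then
those of $K_-$. Listing the summands of $K_+$ in their order, followed by
those of $K_-$, gives the required numbering.
\end{proof}

\begin{rmk}
The case $n=1$ is Thompson's theorem \cite{thompson} that a thin position of
an $mp$--small knot has no thin level, so $w(K_i)=2b(K_i)^2$. The equalities
in \eqref{eq:chain} then give, by the same induction,
\[
w(K)=\sum_{i=1}^n w(K_i)-2(n-1)=2\sum_{i=1}^n b(K_i)^2-2(n-1).
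\]
Thus every stack of thin positions of the $K_i$, in any order, is thin.
\end{rmk}

\end{document}
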